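\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\RU}{\mathrm{U}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}\newcommand{\CW}{\mathcal{W}}
\newcommand{\CS}{\mathcal{S}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bm}{\mathbf{m}}\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\cond}{cond}\DeclareMathOperator{\Mat}{Mat}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
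\numberwithin{equation}{section}

\title[The exact range of stability of gamma factors]{The exact range of stability of
Rankin-Selberg gamma factors for $\Sp(2n)$, $\widetilde{\Sp}(2n)$ and $\RU(n,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two generic representations of $\Sp_{2n}$, $\widetilde\Sp_{2n}$ or $\RU(n,n)$ over a
$p$-adic field, with the same central character. For every $p$, we determine the exact depth
beyond which their gamma factors, twisted by supercuspidal representations of general linear
groups of any rank, agree. It is the level beyond which two partial Bessel functions agree on an
explicit compact group. For large $p$ we give a closed formula for it.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a $p$-adic field and let $G_n$ be one of $\Sp_{2n}(F)$, $\widetilde\Sp_{2n}(F)$,
$\RU_{E/F}(n,n)$. In the first two cases put $E=F$. Let $\pi_1,\pi_2$ be irreducible (genuine)
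$\psi_U$-generic representations of $G_n$ with the same central character. For odd $p$, Q.~Zhang
\cite{Zh} proved that
\begin{equation}\label{eq0}
\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)
\end{equation}
when $\tau$ is a character of sufficiently large conductor. The aim of this paper is to find the
exact point at which stability begins, for every pair $(\pi_1,\pi_2)$, every $p$, and twists of
every rank.

We measure the depth $d(\cdot)$ with the normalized valuation of $E$, so a character of conductor
$c\ge1$ has depth $c-1$. The pair is \emph{stable at depth $t$} if \eqref{eq0} holds for all
$r\ge1$ and all supercuspidal representations $\tau$ of $\GL_r(E)$ of depth $t$.

For every real $t>0$ we define in \S\ref{sec2}, by congruences on matrix entries, a compact open
subgroup $S_t$ of $\GL_N(E)$, and also of $G_n$ when $p$ is odd. A generic representation $\pi$
of depth less than $t$ has a unique line of Howe vectors of level $t$. This line gives a
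normalized partial Bessel function $B_{\pi,t}$, and it generates an irreducible representation
$\kappa_t(\pi)$ of $S_t$.

Transfer $\pi_1,\pi_2$ to a general linear group, and cancel the common part of the two
supercuspidal supports. What remains are the supports of two irreducible generic representations
$\Pi_1,\Pi_2$ of some $\GL_N(E)$, $N\le 2n+1$, which we call the \emph{reduced transfers}. If
$N=0$, then \eqref{eq0} holds for every $\tau$. Otherwise we have the following result.

\begin{mthm}\label{thmA}
Let $p$ be arbitrary, let $N>0$ and put $\delta=\max_i d(\Pi_i)$. There is a number $\sigma$ with
$\delta\le\sigma\le2\delta$ such that
$$\{t>\delta: B_{\Pi_1,t}=B_{\Pi_2,t}\text{ on }S_t\}=(\sigma,\infty).$$
It has the following properties.
\begin{enumerate}
\item For every rational $t\ge\delta$, the pair $(\pi_1,\pi_2)$ is stable at depth $t$ if and
only if $t>\sigma$.
\item Equality \eqref{eq0} fails for a supercuspidal $\tau$ of depth $\sigma$ and rank $r\le N$.
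\item If $\sigma>\delta$, then $\sigma$ has denominator less than $N$, and one can take $r<N$ in
$(2)$. Moreover, for all supercuspidal $\tau$ of depth $\sigma$, the quotient of the two sides of
\eqref{eq0} is the value of one fixed character of a finite abelian $p$-group at an explicit
element attached to $\tau$.
\end{enumerate}
\end{mthm}

For odd $p$, the threshold can be read off from $\pi_1,\pi_2$ themselves. The proof of this uses
no functorial transfer.

\begin{mthm}\label{thmB}
Let $p$ be odd and put $d=\max_i d(\pi_i)$. For $t>d$ the following are equivalent:
\begin{enumerate}
\item the pair $(\pi_1,\pi_2)$ is stable at every depth $\ge t$;
\item $B_{\pi_1,t}=B_{\pi_2,t}$ on $S_t$;
\item $\kappa_t(\pi_1)\cong\kappa_t(\pi_2)$ as representations of $S_t$.
\end{enumerate}
They hold whenever $t>2d$. In particular \eqref{eq0} holds for all characters $\eta$ with
$\cond(\eta)>2d+1$. This bound is optimal for every $n$ and every integer $d\ge1$ $($even, if
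$E/F$ is ramified$)$.
\end{mthm}

For large $p$ there is a closed formula. Let $e$ be the absolute ramification index of $E$ and
suppose $p>(2e+1)N^2$. The semisimplified parameter of $\Pi_i$ is a sum of representations
$\Ind_L^E\mu$, with $\mu$ a character of $L^\times$. Choose $b\in L$ such that
$\mu(u)=\psi(\tr_{L/E}(b\log u))$ on principal units, where $\psi$ is trivial on the maximal
ideal of $E$ but not on its integers. Let $\chi_i(T)=\sum_k a_{i,k}T^{N-k}$ be the product of the
characteristic polynomials of these elements $b$.

\begin{mthm}\label{thmC}
If $p>(2e+1)N^2$, then
$$\sigma=\max\Big(\delta,\ \max_{2\le k\le N}\frac{-\val(a_{1,k}-a_{2,k})}{k-1}\Big).$$
\end{mthm}

Here is what was known. Kaplan \cite{Ka} and Morimoto \cite{Mo} identified the Rankin-Selberg
factors with the Langlands-Shahidi factors. Together with the transfers of \cite{CKPSS,KK,GS},
this reduces qualitative stability, for all $p$, to general linear groups, where it goes back to
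Jacquet and Shalika \cite{JS}. Deligne and Henniart \cite{DH} proved stability of Galois constants
for twists of more than twice the slope. Thus the inequality $\sigma\le2\delta$ also follows from
their theorem and the local Langlands correspondence. Analytic proofs of effective sufficient
conditions for $\GL_N\times\GL_1$ are given by Assing \cite{As} and by Shen and Wu \cite{SW}.
These results bound the threshold from above. The theorems above give its value, show that
stability fails at every rational depth in $[\delta,\sigma]$, and give a criterion on $G_n$
itself. To compare with \cite{Zh}, suppose that $E=F$, $p$ is odd, and both representations have
vectors fixed by the principal congruence subgroup of level $C$. The argument there uses Howe
vectors of level $4^{(2n-1)^2}C$, while Theorem \ref{thmB} shows that $\cond(\eta)\ge2C$ is enough.
For $p=2$ we describe the threshold only through the transfers, and we do not prove an analogue
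of Theorem \ref{thmB}.

The use of Howe vectors comes from Baruch \cite{Ba} and Zhang \cite{Zh}. We let their level be a
real number and follow them across the jumps of the filtration, by arguments of the kind found in
Rodier \cite{Ro2}, M{\oe}glin-Waldspurger \cite{MW} and Moy-Prasad \cite{MP}. We then choose the
Schwartz function in the zeta integral according to the characteristic polynomial of a stratum in
$\tau$. This choice is in the spirit of the microlocal test vectors of Nelson and Venkatesh
\cite{NV}. It forces both sides of the functional equation to involve $B_{\pi,t}$ only on $S_t$,
so that no induction over Bruhat cells is needed.

In \S\ref{sec1} we collect the results on gamma factors that we use. Howe vectors are studied in
\S\ref{sec2}, and partial Bessel functions in \S\ref{sec3}. Theorems \ref{thmA} and \ref{thmB}
are proved in \S\ref{sec4}, and Theorem \ref{thmC} in \S\ref{sec5}.

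\section*{Notations}

Let $\CO,\CP,q$ be the integers, the maximal ideal and the residual cardinality of $E$. The
valuation $\val$ satisfies $\val(E^\times)=\mathbb Z$ and is extended to an algebraic closure.
Fix a character $\psi$ of $E$, trivial on $\CP$ but not on $\CO$. The letter $\epsilon$ denotes a
sufficiently small positive number.

\subsection*{The groups}
Let $V=E^N$, with basis $e_1,\dots,e_N$. Define $f$ by $fe_i=e_{i+1}$ and $fe_N=0$. We treat two
cases together.

In the \emph{linear case}, $p$ is arbitrary, $G=\GL_N(E)$, $\fg=\Mat_N(E)$, $\iota=1$ and
$\cay(X)=1+X$.

In the \emph{classical case}, $p$ is odd, $N=2n$, $G=G_n$, $\iota=\frac12$ and
$\cay(X)=(1+X/2)(1-X/2)^{-1}$. We choose $\psi$ with $\psi(\bar x)=\psi(x)$. The group is defined
by the skew-hermitian form, linear in the second variable, with
$\pair{e_i,e_j}=(-1)^{i-n-1}\delta_{i+j,N+1}$. We write $X^*$ for the adjoint and
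$\fg=\{X:X^*=-X\}$. Note that $f\in\fg$.

Let $U$ and $\bar B$ be the upper unitriangular and lower triangular subgroups of $G$, and let $Z$
be the center. Let $\fn\subset\fb$ be the strictly upper triangular and upper triangular parts of
$\fg$. For $\beta\in\fg$ put $\psi_\beta(g)=\psi(\iota\tr(\beta(g-1)))$, and set
$\psi_U=\psi_f|_U$. The pairing $\psi(\iota\tr XY)$ makes $\fg$ self-dual, and $\fn^\perp=\fb$.

For odd $p$ the metaplectic cover splits uniquely over $U$ and over every pro-$p$ subgroup. These
splittings are therefore compatible with intersection and conjugation, and we use them without
comment. Matrix conditions on elements of the cover refer to their images in $\Sp_{2n}(F)$.

\subsection*{Filtrations}
A point $x$ of the building is a norm on $V$, self-dual in the classical case. It filters
$\Mat_N(E)$, and hence $\fg$, by lattices $\fg_{x,c}$ with $\fg_{x,c}^\perp=\fg_{x,(-c)+}$. For
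$c>0$ the Moy-Prasad group $G_{x,c}$ equals $\cay(\fg_{x,c})$, see \cite{Le}. The characters of
$G_{x,c}/G_{x,c+}$ are the $\psi_\beta$ with $\beta\in\fg_{x,-c}/\fg_{x,(-c)+}$. The depth
$d(\pi)$ is the infimum of the $c\ge0$ such that some $G_{x,c+}$ fixes a nonzero vector of $\pi$.
For $t>0$ we mostly use the following filtration of this type:
$$\fa_t(c)=\{X:\val(X_{ij})\ge c+(i-j)t\},\quad \fg_t(c)=\fg\cap\fa_t(c),\quad
G_t(c)=G\cap(1+\fa_t(c)).$$
An index $c+$ means strict inequalities. We drop the subscript $t$ from $\fa$ and $\fg$ when it is
fixed. Note that $f\in\fg(-t)$.

\subsection*{Polynomials}
Fix $t>0$. We consider monic polynomials $Q=\sum q_iT^i$ over $E$, of any degree $r$, with
$\val(q_i)\ge-(r-i)t$. Two of them are \emph{congruent} if $\val(q_i-q_i')>-(r-i)t$ for all $i$.
Congruence respects products. We call $Q$ \emph{pure} if $\val(q_0)=-rt$, that is, if all its
roots have valuation $-t$. The class of the characteristic polynomial of $\beta\in\fg_{x,-t}$
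depends only on $\beta$ modulo $\fg_{x,(-t)+}$. Put $Q^*(T)=(-1)^r\bar Q(-T)$. Let
$\beta_Q\in\Mat_r(E)$ be the companion matrix: $\beta_Qe_i=e_{i+1}$ for $i<r$, and
$\beta_Qe_r=-\sum_{i<r}q_ie_{i+1}$.

\section{Local zeta integrals and gamma factors}\label{sec1}

\subsection{The integrals}
Only the integrals of equal rank will be needed. In the linear case let $\pi,\tau$ be irreducible
generic representations of $\GL_N(E)$. Take $W\in\CW(\pi,\psi_U)$, $W'\in\CW(\tau,\psi_U^{-1})$
and a Schwartz function $\Phi$ on row vectors, and put $\hat\Phi(w)=\int\Phi(y)\psi(yw)dy$. After
a change of variable, the functional equation of \cite{JPSS2} reads
\begin{equation}\label{feGL}
\int_{U\backslash G}WW'(g)\,\hat\Phi(g^{-1}e_1)|\det g|^{s-1}dg
=\pm\gamma(s,\pi\times\tau,\psi)\int_{U\backslash G}WW'(g)\,\Phi({}^te_Ng)|\det g|^sdg.
\end{equation}
The sign depends only on the central characters.

In the classical case let $V^+$ and $V^-$ be spanned by $e_1,\dots,e_n$ and by
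$e_{n+1},\dots,e_{2n}$. For $a\in\GL_n(E)$ let $\bm(a)$ be the element which preserves $V^\pm$ and
acts by $a$ on $V^+$. The Weil representation $\omega$ and the Heisenberg operators $h(y)$,
$y\in V$, act on $\CS(V^-)$ and satisfy
\begin{gather*}
h(y)h(y')=\psi(\tfrac12\pair{y,y'})h(y+y'),\qquad \omega(g)h(y)\omega(g)^{-1}=h(gy),\\
h(y)\phi(w)=\psi(\pair{y,w})\phi(w)\ \ (y\in V^+),\qquad h(y)\phi(w)=\phi(w-y)\ \ (y\in V^-),\\
\omega(\bm(a))\phi(w)=\Upsilon(\det a)|\det a|^{1/2}\phi(\bm(a)^{-1}w).
\end{gather*}
Here $\Upsilon$ is a Weil factor or, in the unitary case, the splitting character, which we take
to be tame. It is trivial on pro-$p$ groups. Let $\tau$ be an irreducible generic representation
of $\GL_n(E)$. Let $\varphi_s$ be a section of the representation induced from
$\CW(\tau,\psi_U^{-1})|\det|^{s-1/2}$ on the Siegel parabolic, genuine if $G=\Sp_{2n}(F)$. We view
it as a scalar function by evaluating Whittaker functions at $1$. The zeta integral is
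$$\Psi(W,\phi,\varphi_s)=\int_{U\backslash G}W(g)\,(\omega(g)\phi)(e_{n+1})\,\varphi_s(g)\,dg.$$
The intertwining operator $M_s$ takes $\varphi_s$ to a section attached to
$\tau^*=\bar\tau^\vee$ and $1-s$. By \cite{GiRS,Ka,Mo},
\begin{equation}\label{feG}
\Psi(W,\phi,M_s\varphi_s)=c(s)\,\gamma(s,\pi\times\tau,\psi)\,\Psi(W,\phi,\varphi_s),
\end{equation}
where $c(s)\ne0$ depends on $\pi$ only through its central character.

For $\pi_1,\pi_2$ with the same central character we study the quotient
$$R(\tau)=\gamma(s,\pi_2\times\tau,\psi)/\gamma(s,\pi_1\times\tau,\psi),$$
which does not depend on how $M_s$ is normalized. Our conventions lose no generality. Rescaling
the form accounts for the level of $\psi$, and rescaling the basis brings the generic character
and the point $e_{n+1}$ to the above shape. In the unitary case, for all $p$, we absorb the
splitting character into $\tau$, so that $\gamma$ is Shahidi's factor \cite{Mo}.

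\subsection{Multiplicativity and transfer}
We use the following results, valid for all $p$.

(M) The factors are multiplicative in $\tau$. If $\pi'$ is the generic constituent of a
representation parabolically induced from a character of $E^\times$ and $\pi$, then
$\gamma(s,\pi'\times\tau,\psi)/\gamma(s,\pi\times\tau,\psi)$ does not depend on $\pi$
\cite{JPSS2,Ka,Mo}.

(T) For every irreducible generic $\pi$ of $G_n$ there is an irreducible generic representation
of $\GL_{2n+1}(E)$ (for $\Sp_{2n}$) or $\GL_{2n}(E)$ (otherwise) with the same twisted gamma
factors. Its central character is determined by that of $\pi$. By \cite{Ka,Mo} this is a statement
about Langlands-Shahidi factors, and multiplicativity reduces it to supercuspidal $\pi$. It then
follows from \cite{CKPSS} for $\Sp_{2n}$ and from \cite{KK} for $\RU(n,n)$. For
$\widetilde\Sp_{2n}$ one passes to $\mathrm{SO}_{2n+1}$ by \cite{GS} and applies \cite{CKPSS}.

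We also use uniqueness and heredity of Whittaker functionals, see \cite{Ro1}, and \cite{Sz} for
the cover.

\subsection{The polynomial of a representation}
The next lemma belongs to the theory of minimal $K$-types \cite{BK,MP}.

\begin{lem}\label{strata}
Let $\pi$ be irreducible and contain a character $\psi_\beta^{-1}$ of some $G_{x,t}/G_{x,t+}$.
\begin{enumerate}
\item The class $[\pi]$ of the characteristic polynomial of $\beta$ depends only on $\pi$ and
$t$. If $d(\pi)<t$, it is the class of $T^N$.
\item In the linear case, if $\pi$ has supercuspidal support $\{\tau_j\}$, then $d(\tau_j)\le t$
and $[\pi]=\prod[\tau_j]$. The class $[\pi]$ is pure if and only if every $\tau_j$ has depth $t$.
If $\psi(\bar x)=\psi(x)$, then $[\pi^*]=[\pi]^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(x',\beta')$ be another such pair. By irreducibility, after conjugating it we may assume
that the two characters agree on $G_{x,t}\cap G_{x',t}$. By duality, $\beta+\fg_{x,(-t)+}$ meets
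$\beta'+\fg_{x',(-t)+}$. If $d(\pi)<t$ we can take $\beta'=0$.

(2) Embed $\pi$ in a representation induced from $\otimes\tau_j$. After translating the
eigenvector, we may assume that it does not vanish at $1$ and that $x$ lies in the building of the
Levi subgroup. Then $\psi_\beta$ is trivial on the intersection of $G_{x,t}$ with the unipotent
radical. So $\beta$ can be taken block triangular, and $\tau_j$ contains the character given by
the $j$-th diagonal block. This gives the product formula. A supercuspidal representation of depth
$t$ contains a simple stratum \cite{BK}, whose element generates a field and has valuation $-t$.
Its class is therefore pure. Finally, $\pi^*$ contains $\psi_{-\bar\beta}^{-1}$.
\end{proof}

\section{Howe vectors of real level}\label{sec2}

For $t>0$ let $C_t$ be the group of matrices $1+\sum_{i\ge1}z_if^i$ with $\val(z_i)\ge it$. Put
$$K_t=G_t(t),\quad J_t=G_t(0+),\quad U_t=U\cap J_t,\quad H_t=U_tK_t,\quad
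S_t=G\cap C_t(1+\fa_t(0+)).$$
Then $K_t\subset H_t\subset J_t\subset S_t$ are pro-$p$ groups. Each is the product of its
intersections with $U$ and $\bar B$. In the classical case this follows from the linear case,
because the factorization is unique. The group $S_t$ fixes the character $\psi_f$ of $K_t$, and
$S_t/J_t$ is a finite abelian $p$-group. The function $\psi_f$ is a character of $H_t$, trivial on
$\bar B\cap H_t=\bar B\cap K_t$. Since $\val$ is discrete,
\begin{equation}\label{near}
K_{t\pm\epsilon}\subset K_t,\quad J_t\subset J_{t\pm\epsilon},\quad U_{t-\epsilon}=U_t,\quad
U_{t+\epsilon}=U\cap\fa_t(0),\quad G_t(t+)\subset H_{t+\epsilon}.
\end{equation}
For a smooth representation $\pi$ define the $S_t$-module
$$\kappa_t(\pi)=\{v:\pi(k)v=\psi_f(k)v\text{ for all }k\in K_t\}.$$
A \emph{Howe vector of level $t$} is a nonzero vector on which $H_t$ acts by $\psi_f$. For any
vector $v$, let $v_t$ be the average of $\psi_U(u)^{-1}\pi(u)v$ over $U_t$.

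\begin{lem}\label{cent}
If $Y\in\fa(c)$ and $[f,Y]\in\fa((c-t)+)$, then $Y$ is congruent modulo $\fa(c+)$ to a polynomial
in $f$.
\end{lem}

\begin{proof}
The $(i,j)$ entry of $[f,Y]$ is $Y_{i-1,j}-Y_{i,j+1}$, where entries outside the matrix are zero.
So, modulo $\fa(c+)$, the matrix $Y$ is constant along diagonals and vanishes above the main one.
\end{proof}

For $0<c<t$, $X\in\fg(c)$ and $Y\in\fg(t-c)$, the elements $u=\cay X$ and $g=\cay Y$ satisfy
\begin{equation}\label{comm}
g^{-1}ugu^{-1}\in K_t,\qquad \psi_f(g^{-1}ugu^{-1})=\psi(\iota\tr(f[X,Y])).
\end{equation}

\begin{prop}\label{howe}
Let $\pi$ be a smooth representation of $G$.
\begin{enumerate}
\item Every nonzero $J_t$-submodule of $\kappa_t(\pi)$ contains a Howe vector of level $t$.
\item If $v$ is a Howe vector of level $t$ and $t'\ge t$, then $v_{t'}$ is a Howe vector of level
$t'$. In particular $v$ has nonzero image in the twisted Jacquet module $\pi_{U,\psi_U}$.
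\item Let $\pi$ be irreducible and generic, with Whittaker functional $\lambda$, and let
$t>d(\pi)$. Then $\kappa_t(\pi)$ is an irreducible $J_t$-module. The Howe vectors of level $t$
span a line, on which $\lambda\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $U(c)=U\cap G_t(c)$. The group $U(t)$ acts on $\kappa_t(\pi)$ by $\psi_U$. Let $0<c<t$,
and suppose that the submodule contains $v\ne0$ on which $U(c+)$ acts by $\psi_U$. We may assume
that $U(c)$ acts on $v$ by $\psi_U\chi$, with $\chi$ a character of the abelian group
$U(c)/U(c+)$. By \eqref{comm}, replacing $v$ by $\pi(\cay Y)v$ with $Y\in\fg(t-c)$ multiplies
$\chi(\cay X)$ by $\psi(\iota\tr([f,X]Y))$. By Lemma \ref{cent}, an element $X\in\fn\cap\fg(c)$
for which this is $1$ for all $Y$ lies in $\fg(c+)$. So every character of $U(c)/U(c+)$ comes from
some $Y$, and we can make $\chi$ trivial. There are only finitely many jumps $c$ in $(0,t)$, so (1)
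follows.

(2) The group $\bar B\cap K_{t'}\subset\bar B\cap K_t$ fixes $v$. Hence $v_{t'}$ is the projection
of $v$ to the $(H_{t'},\psi_f)$-eigenspace. If some $v_{t'}$ vanished, then by \eqref{near} there
would be a largest $t'$ with $v_{t'}\neq0$. Now $v_{t'+\epsilon}$ is the average of the vectors
$\psi_U(u)^{-1}\pi(u)v_{t'}$ over $u\in(U\cap\fa_{t'}(0))/U_{t'}$. The group $K_{t'}$ acts on them
by the characters $\psi_{ufu^{-1}}$, which are distinct by Lemma \ref{cent}. Thus
$v_{t'+\epsilon}\ne0$, a contradiction. The last assertion holds because the $U_{t'}$ exhaust $U$.

(3) By (1), (2) and uniqueness of $\lambda$, it is enough to prove $\kappa_t(\pi)\ne0$. If
$\lambda(v)=1$, then $v_t$ is a Howe vector for large $t$. By (1) and (2), the levels with
$\kappa_t(\pi)\ne0$ form a half-line. Let $t$ now be its infimum, and suppose that $t>d(\pi)$.

A Howe vector of level $t+\epsilon$ is fixed by $G_t(t+)$. Decompose it under $K_t$. Some
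component $v'$, with character $\psi_\beta$, has $\lambda(v')\ne0$. Then $\psi_\beta=\psi_U$ on
$U\cap K_t$, so we can take $\beta\in(f+\fb)\cap\fg(-t)$. The matrix $u$ with columns
$\beta^{i-1}e_1$ is upper unitriangular and lies in $\fa(0)$, and $u^{-1}\beta u$ is the companion
matrix of the characteristic polynomial of $\beta$.

By Lemma \ref{strata}(1), $u^{-1}\beta u\equiv f$ modulo $\fa((-t)+)$. In the classical case,
taking adjoints shows that $(u^*)^{-1}$ has the same property. So $u^*u\in1+\fa(0+)$ by Lemma
\ref{cent}, and we replace $u$ by $u(u^*u)^{-1/2}\in G$. In both cases
$0\ne\pi(u^{-1})v'\in\kappa_t(\pi)\subset\kappa_{t-\epsilon}(\pi)$. This contradicts the choice
of $t$.
\end{proof}

Write $K_t^r$ for the group $K_t$ of $\GL_r(E)$.

\begin{cor}\label{tauvec}
Let $\tau$ be an irreducible generic representation of $\GL_r(E)$ of depth $t$, and let
$Q\in[\tau]$. There is $W'\in\CW(\tau,\psi_U^{-1})$ with $W'(k)=\psi_{\beta_Q}(k)^{-1}$ for all
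$k\in K^r_t$.
\end{cor}

\begin{proof}
There is a Howe vector of level $t+\epsilon$ for $\psi^{-1}$. Apply the second paragraph of the
proof of (3) to it, and normalize the Whittaker function of $\tau(u^{-1})v'$.
\end{proof}

For $\pi$ and $t$ as in Proposition \ref{howe}(3), the \emph{partial Bessel function} is
$$B_{\pi,t}(g)=\lambda(\pi(g)v)/\lambda(v),\qquad v\text{ a Howe vector of level }t.$$

\begin{lem}\label{lead}
Let $b\in\bar B\cap J_t$ and $B_{\pi,t}(b)\ne0$.
\begin{enumerate}
\item If $b\in G_t(c)$ with $0<c<t$, then $b$ is congruent modulo $\fa(c+)$ to a polynomial in
$f$.
\item Suppose that for each $0\le l<N$ some entry $(b-1)_{ij}$ with $i-j=l$ has valuation at
least $(l+1)t$. Then $b\in K_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b=\cay Y$, and let $u=\cay X$ with $X\in\fn\cap\fg(t-c)$. Evaluating $B_{\pi,t}$ at
$ub=b(b^{-1}ubu^{-1})u$ and using \eqref{comm} gives $\psi(\iota\tr([Y,f]X))=1$. Since $[Y,f]$ is
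strictly lower triangular, the same holds for all $X\in\fg(t-c)$. Thus $[Y,f]\in\fg((c-t)+)$, and
Lemma \ref{cent} gives (1). Under the hypothesis of (2), it follows from (1) that $b\in G_t(c)$
implies $b\in G_t(c+)$ for each $0<c<t$.
\end{proof}

\section{The stable range of partial Bessel functions}\label{sec3}

Until \S\ref{proofs}, $\pi_1,\pi_2$ are irreducible generic representations of $G$, linear or
classical, with $N\ge2$ and the same central character. Put $d=\max_i d(\pi_i)$ and
$B_{i,t}=B_{\pi_i,t}$.

On $\kappa_t(\pi_i)$ the functional $\lambda$ factors through the projection to the Howe line. So
$B_{i,t}|_{S_t}$ is a matrix coefficient which determines, and is determined by, the class of this
irreducible module. For a character $\theta$ of $S_t/J_t$ we get
\begin{equation}\label{twist}
B_{2,t}=\theta B_{1,t}\text{ on }S_t\iff\kappa_t(\pi_2)\cong\kappa_t(\pi_1)\otimes\theta.
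\end{equation}

\begin{thm}\label{bessel}
The set $I=\{t>d:B_{1,t}=B_{2,t}\text{ on }S_t\}$ equals $(\sigma,\infty)$, for a number
$\sigma=\sigma(\pi_1,\pi_2)$ in $[d,2d]$. If $\sigma>d$, then \eqref{twist} holds at $t=\sigma$
with some $\theta\ne1$, and $\sigma$ is rational with denominator less than $N$. If $d(\pi_2)=0$,
then $\sigma\ge Nd/(N-1)$.
\end{thm}

\begin{proof}
Let $d<t<t'$. By Proposition \ref{howe}(2), $B_{i,t'}(g)$ is the average of
$\psi_U(u)^{-1}B_{i,t}(gu)$ over $U_{t'}$. Since $S_{t'}=U_{t'}(\bar B\cap S_{t'})$, we see that
\begin{equation}\label{up}
B_{1,t}=B_{2,t}\text{ on }\bar B\cap S_{t'}\ \Longrightarrow\ t'\in I.
\end{equation}
As $\bar B\cap S_{t'}\subset J_t$, it follows that $t\in I$ implies $t'\in I$.

Take $t'=2t$. Since $2lt\ge(l+1)t$ for $l\ge1$, every element of $\bar B\cap S_{2t}$ lies in
$a(\bar B\cap K_t)$ for a diagonal $a\in J_t$. Suppose that $B_{i,t}(a)\ne0$. If $a\in G_t(c)$
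with $c<t$, then $a\in(Z\cap J_t)G_t(c+)$ by Lemma \ref{lead}(1). Repeating this gives
$a\in Z(\bar B\cap K_t)$. On that group $B_{i,t}$ is given by the central character. So $2t\in I$
by \eqref{up}, and $\sigma=\inf I$ lies in $[d,2d]$.

Next let $t\in I$. The group $J_{t-\epsilon}$ contains $S_t$ and lies in $\fa_t(0)^\times$, so it
normalizes $K_t$. By Lemma \ref{cent}, the stabilizer in $J_{t-\epsilon}$ of $\psi_f|_{K_t}$ is
$S_t$. The irreducible $J_{t-\epsilon}$-module $\kappa_{t-\epsilon}(\pi_i)$ has
$(K_t,\psi_f)$-eigenspace $\kappa_t(\pi_i)$. By Clifford theory it is
$\Ind_{S_t}^{J_{t-\epsilon}}\kappa_t(\pi_i)$. Hence $B_{1,t-\epsilon}=B_{2,t-\epsilon}$ on
$J_{t-\epsilon}$, and $(t-\epsilon,\infty)\subset I$ by \eqref{up}. Thus $I=(\sigma,\infty)$.

Suppose that $\sigma>d$. Taking $(K_\sigma,\psi_f)$-eigenspaces in
$\kappa_{\sigma+\epsilon}(\pi_1)\cong\kappa_{\sigma+\epsilon}(\pi_2)$ shows that the
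$\kappa_\sigma(\pi_i)$ are isomorphic irreducible $J_\sigma$-modules. As $S_\sigma$-modules they
therefore differ by a character $\theta$ of $S_\sigma/J_\sigma$. It is nontrivial because
$\sigma\notin I$. In particular $S_\sigma\ne J_\sigma$, so $l\sigma\in\mathbb Z$ for some
$1\le l<N$.

Finally let $d(\pi_2)=0$ and $t\in I$. A Howe vector of $\pi_2$ of level $1/N$ is fixed by
$\bar B\cap J_t$. Average it against $\psi_U^{-1}$ over $U\cap K_t$. This does not change the
value of $\lambda$. It is the projection to the character of $K_t(\bar B\cap J_t)$ which is
$\psi_f$ on $K_t$ and trivial on $\bar B\cap J_t$. So $\kappa_t(\pi_2)$, and hence
$\kappa_t(\pi_1)$, has a nonzero vector fixed by $\bar B\cap J_t$. For $t(N-1)/N<t'<t$ we have
$U\cap K_{t'}\subset K_t$ and $\bar B\cap K_{t'}\subset J_t$, so this vector lies in
$\kappa_{t'}(\pi_1)$. Thus $d\le t(N-1)/N$ for all $t>\sigma$.
\end{proof}

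The next lemma lets us raise the rank. Let $G'$ be $\GL_{N+1}(E)$ or $G_{n+1}$, obtained by
adjoining $e_0$, or $e_0$ and $e_{N+1}$, to the basis. Objects attached to $G'$ carry a prime. Let
$\bar P'$ be the lower parabolic subgroup with Levi factor $E^\times\times G$. Let $\pi_i'$ be the
generic constituent of $\Ind_{\bar P'}^{G'}(1\otimes\pi_i)$, with $1$ replaced by a Weil factor on
the cover. The $\pi_i'$ have the same central character. By (M) they give the same function
$R(\tau)$ as the $\pi_i$. Passing from a polynomial in $f'$ to the same polynomial in $f$ defines
a homomorphism $S_t'/J_t'\to S_t/J_t$.

\begin{lem}\label{raise}
We have $d(\pi_i')\le d$. If $t>d$ and \eqref{twist} holds for $(\pi_1,\pi_2)$ and $\theta$, then
it holds for $(\pi'_1,\pi'_2)$ and the pull-back $\theta'$ of $\theta$.
\end{lem}

\begin{proof}
Let $t>d$. The Levi projection maps $\bar P'\cap S_t'$ into $(1+\CP)\times S_t$. The functions in
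the induced representation which are supported on $\bar P'S_t'$ and map $S'_t$ into
$\kappa_t(\pi_i)$ form the $S_t'$-module $X_i=\Ind_{\bar P'\cap S_t'}^{S_t'}\kappa_t(\pi_i)$. It
contains a Howe vector, namely the $(H_t',\psi_{f'})$-equivariant function supported on
$\bar P'H_t'$ whose value at $1$ is a Howe vector of $\pi_i$.

The functor $\kappa_t$ is exact, and it kills non-generic constituents by Proposition
\ref{howe}(1),(2). Hence $\kappa_t(\pi_i')\ne0$ for all $t>d$, which gives $d(\pi_i')\le d$. By
irreducibility, $\kappa_t(\pi_i')$ is the $(K_t',\psi_{f'})$-eigenspace of $X_i$. On
$\bar P'\cap S_t'$, the character $\theta'$ is $\theta$ composed with the projection to $S_t$. So
$X_2\cong X_1\otimes\theta'$, and the lemma follows.
\end{proof}

\section{The stable range of $\gamma$-factors}\label{sec4}

Fix $t>d$. For a pure polynomial $Q$ of any degree put $y_Q=Q(f)/Q(0)\in C_t$, and define
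$z_Q\in S_t$ by
$$z_Q=y_Q^{-1}\ \text{ (linear case)},\qquad
z_Q=y_Q^*y_Q^{-1}=y_{Q^*}y_Q^{-1}\ \text{ (classical case)}.$$
The map $Q\mapsto z_Q$ is multiplicative, and $z_QJ_t$ depends only on the class of $Q$. The main
step is the following formula.

\begin{thm}\label{formula}
Suppose that $B_{2,t}=\theta B_{1,t}$ on $S_t$, for a character $\theta$ of $S_t/J_t$. Then
$$R(\tau)=\theta(z_{[\tau]})$$
for every $r$ and every supercuspidal representation $\tau$ of $\GL_r(E)$ of depth $t$.
\end{thm}

It is enough to prove the formula when $\tau$ is irreducible and generic, $[\tau]$ is pure, and
the rank of $\tau$ is $N$ in the linear case and $n$ in the classical case. Indeed, for
supercuspidal $\tau$ the product $\tau\times\dots\times\tau$ of $k$ copies is irreducible and
generic, with class $[\tau]^k$. For all large $k$, Lemma \ref{raise} lets us raise $N$, or $n$, to
$kr$. Then (M) gives $R(\tau)^k=\theta(z_{[\tau]})^k$, and we compare two consecutive values of
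$k$.

\subsection{The support of partial Bessel functions}
Let $B$ be either of the $B_{i,t}$.

\begin{lem}\label{supp}
Suppose that $B(g)\ne0$.
\begin{enumerate}
\item There is $\xi\in f+\fg((-t)+)$ such that $\xi'=g\xi g^{-1}\in f+\fb$.
\item If $g^{-1}e_1\in z(1+\fa(0+))e_1$ with $z\in E^\times C_t$, then $g=ub$ with $u\in U$ and
$b\in\bar B\cap(1+\fa(0+))z^{-1}$.
\item In the linear case, if ${}^te_Ng\in{}^te_NJ_t$, then $g\in UJ_t$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\psi_U(u)=\psi_f(g^{-1}ug)$ on $U\cap gK_tg^{-1}$. Applying $\cay^{-1}$, we find that
$g^{-1}fg-f$ annihilates $g^{-1}\fn g\cap\fg(t)$. It therefore lies in
$g^{-1}\fb g+\fg((-t)+)$, which is (1).

For (2), let $A$ be the matrix with columns $\xi^{i-1}g^{-1}e_1$. Since $z$ commutes with $f$, we
have $A\in z(1+\fa(0+))$. The matrix $gA$ has columns $\xi'^{\,i-1}e_1$, so it is upper
unitriangular. Factoring $1+\fa(0+)$ gives the decomposition of $g$ in $\GL_N(E)$. By its
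uniqueness both factors lie in $G$.

For (3), the matrix $u$ with rows ${}^te_N\xi'^{\,N-i}$ lies in $U$. The matrix $ug$ has rows
${}^te_Ng\,\xi^{N-i}$, so it lies in $J_t$.
\end{proof}

\subsection{The linear case}\label{lin}
Let $Q$ be pure of degree $N$ and put $x=Q(f)e_1$, so that $\beta_Q=f-x\,{}^te_N$. Let $\Phi$ be
supported on ${}^te_NK_t$, with $\Phi({}^te_Nk)=\psi(-{}^te_N(k-1)x)$.

Suppose that $B(g)\Phi({}^te_Ng)\ne0$. By Lemma \ref{supp}(3), $g=ub$ with $b\in\bar B\cap J_t$.
The last row of $b$ is that of $g$, so $b\in K_t$ by Lemma \ref{lead}(2). Thus, for $W=B_{i,t}$,
the integral on the right of \eqref{feGL} is a fixed positive multiple of
\begin{equation}\label{rhs}
\int_{K_t}\psi_{\beta_Q}(k)W'(k)\,dk,
\end{equation}
which does not depend on $i$.

The support of $\hat\Phi$ is $x+({}^te_N\fa(t))^\perp=Q(f)(1+\fa(0+))e_1$. By Lemma
\ref{supp}(2), the function $B(g)\hat\Phi(g^{-1}e_1)$ is supported on
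$UJ_tQ(f)^{-1}=Q(0)^{-1}UJ_tz_Q$.

Under the hypothesis of Theorem \ref{formula}, $B_{2,t}=\theta(z_Q)B_{1,t}$ on this set. Take
$Q\in[\tau]$ and $W'$ as in Corollary \ref{tauvec}, so that \eqref{rhs} is nonzero. Then
\eqref{feGL} gives $R(\tau)=\theta(z_Q)$. This proves Theorem \ref{formula} in the linear case.

The same test functions show that one depth controls all larger ones.

\begin{prop}\label{single}
In the linear case let $t>d$ be rational. If $R(\tau)=1$ for all supercuspidal $\tau$ of depth
$t$, then $R(\tau)=1$ for all supercuspidal $\tau$ of depth $\ge t$.
\end{prop}

\begin{proof}
After raising the rank we may assume that $Nt\in\mathbb Z$. Let $Q$ be pure of degree $N$, with
$\Phi$ as above. Let $\tau$ be any irreducible generic representation of $G$, and let $W'$ be any
of its Whittaker functions. If \eqref{rhs} is nonzero, then $Q\in[\tau]$, so $R(\tau)=1$ by Lemma
\ref{strata}(2) and (M). Whether or not \eqref{rhs} vanishes, \eqref{feGL} gives
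$$\int_{U\backslash G}(B_{1,t}-B_{2,t})(g)\,\hat\Phi(g^{-1}e_1)\,W'(g)\,dg=0.$$
A smooth $(U,\psi_U)$-equivariant function with compact support modulo $U$, which is orthogonal to
all such $W'$, is zero \cite{JPSS1,JS}. Hence $B_{1,t}=B_{2,t}$ on $J_tz_Q$. Every $y(f)\in C_t$,
with $\deg y<N$, equals $y_Q$ for $Q=T^N+q_0y(T)$ and $\val(q_0)=-Nt$. So $B_{1,t}=B_{2,t}$ on
$S_t$. Now apply Theorems \ref{bessel} and \ref{formula}.
\end{proof}

\subsection{The classical case}
Put $V(c)=\{x:\val(x_i)\ge c+(i-n-\frac12)t\}$. Then $\fa(c')V(c)\subset V(c+c')$, and the
annihilator of $V(c)$ under $\psi(\pair{\cdot,\cdot})$ is $V((-c)+)$. For $x\in V(-t/2)$ let
$$\Omega(x)=\{\phi:h(y)\phi=\psi(\pair{y,x})\phi\text{ for all }y\in V(t/2)\}.$$
This space depends only on $x$ modulo $V((-t/2)+)$, and $\omega(g)\Omega(x)=\Omega(gx)$ for
$g\in ZS_t$. For $Q$ pure of degree $n$ put $x_Q=Q(f)e_1\in e_{n+1}+V^+$. Then $x_Q\in V(-t/2)$
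and
$$x_Q+V((-t/2)+)=Q(f)(1+\fa(0+))e_1.$$

Take $Q\in[\tau]$. Let $\phi$ be supported on $e_{n+1}+(V^-\cap V(t/2))$, with
$\phi(e_{n+1}-y)=\psi(\pair{y,x_Q})$. Then $\phi\in\Omega(x_Q)$. Put
$$\CF(g)=B(g)\,(\omega(g)\phi)(e_{n+1}).$$

\begin{lem}\label{suppG}
If $\CF(g)\ne0$, then $g=ub$ with $u\in U$, $b\in\bar B\cap ZS_t$ and
$b\equiv P(f)Q(f)^{-1}$ modulo $\fa(0+)$, for some pure $P$ of degree $n$. For such $b$ and $P$,
\begin{equation}\label{equiv}
\CF(\bm(k)jb)=\psi_{\beta_P}(k)\,\CF(jb),\qquad k\in K_t^n,\ j\in J_t.
\end{equation}
\end{lem}

\begin{proof}
Apply $h(y)$, with $y\in V^+\cap gV(t/2)$, to $\omega(g)\phi$ and evaluate at $e_{n+1}$. This
gives $\psi(\pair{y,e_{n+1}-gx_Q})=1$. By duality there is $x\in x_Q+V((-t/2)+)$ with
$gx\in e_{n+1}+V^+$. Take $\xi,\xi'$ from Lemma \ref{supp}(1). Then $gx=P(\xi')e_1$ for a unique
monic $P$ of degree $n$.

We show that $P$ is pure. For $w\in V$ define $A_w\in\fg$ by $A_wy=\pair{w,y}w$. The operator
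$\xi'-A_{gx}$ preserves $V^+$, and its matrix there in the basis $\xi'^{\,i-1}e_1$ is the
companion matrix of $P$. It lies in $\fg$, so its characteristic polynomial on $V$ is $PP^*$. The
same is true of its conjugate $\xi-A_x$. In the same way $f-A_{x_Q}\in\fg(-t)$ has characteristic
polynomial $QQ^*$. But $\xi-A_x\equiv f-A_{x_Q}$ modulo $\fg((-t)+)$. Hence $PP^*$ is congruent to
$QQ^*$, and all its roots have valuation $-t$.

It follows that $P(\xi)\in P(f)(1+\fa(0+))$, and so
$$g^{-1}e_1=P(\xi)^{-1}x\in P(f)^{-1}Q(f)(1+\fa(0+))e_1.$$
Lemma \ref{supp}(2) gives $g=ub$ with $b\equiv P(f)Q(f)^{-1}$. Since $b^*b=1$, the Teichm\"uller
representative of the unit $P(0)/Q(0)$ lies in $Z$. Thus $b\in ZS_t$.

To prove \eqref{equiv}, note first that $jb$ preserves $\kappa_t(\pi_i)$. So
$B(\bm(k)jb)=\psi(\sum_{l<n}k_{l,l+1})B(jb)$. Next, $\phi'=\omega(jb)\phi$ lies in $\Omega(x_P)$,
and $y=e_{n+1}-\bm(k)^{-1}e_{n+1}$ lies in $V^-\cap V(t/2)$. Therefore
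$$(\omega(\bm(k))\phi')(e_{n+1})=(h(y)\phi')(e_{n+1})
=\psi(\pair{e_{n+1},(1-\bm(k))x_P})\,\phi'(e_{n+1}).$$
The last factor $\psi(\cdot)$ is $\psi(-\sum_l(k-1)_{n,l}\,p_{l-1})$, where $P=\sum p_lT^l$. The
product of the two characters is $\psi_{\beta_P}(k)$.
\end{proof}

\begin{lem}\label{nonzero}
There is a section $\varphi_s$ attached to $\tau$ with $\Psi(B,\phi,\varphi_s)=1$.
\end{lem}

\begin{proof}
Suppose that $\CF(\bm(a))\ne0$. By the support of $\phi$, the last row of $a$ is that of an
element of $K_t^n$. Write $\bm(a)=ub$ as in Lemma \ref{suppG}. The lower left $n\times n$ block of
$b$ is zero, and $b_{nl}=a_{nl}$ for $l\le n$. These entries meet every diagonal $i-j=l$ with
$0\le l<N$. Since $b$ is congruent to a polynomial in $f$, we get $b\in J_t$. Then $b\in K_t$ by
Lemma \ref{lead}(2). So $a$ is the product of an upper unitriangular matrix and an element of
$K_t^n$. On $K_t^n$ we have $\CF(\bm(k))=\psi_{\beta_Q}(k)$ by \eqref{equiv}.

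Choose a small compact open subgroup of the opposite Siegel radical which fixes $\CF$ on the
right. Let $\varphi_s$ be invariant under it, supported on its product with the Siegel parabolic,
and given at $1$ by the function $W'$ of Corollary \ref{tauvec}. Then $\Psi(B,\phi,\varphi_s)$ is
a positive constant.
\end{proof}

We can now finish the proof of Theorem \ref{formula}. Let $\varphi'$ be a section attached to an
irreducible generic representation $\tau'$ of $\GL_n(E)$. By Lemma \ref{suppG},
$\Psi(B,\phi,\varphi')$ is a finite sum of integrals over sets $U\backslash UJ_tb$. Each of them
is a constant times $\int_{J_t}\CF(jb)\varphi'(jb)dj$. Replace $j$ by $\bm(k)j$ and average over
$K_t^n$. By \eqref{equiv}, the integral vanishes unless $\tau'$ contains $\psi_{\beta_P}^{-1}$,
which forces $P\in[\tau']$.

For $\tau'=\tau$, only $UJ_t$ contributes. For $\tau'=\tau^*$, only
$UJ_tQ^*(f)Q(f)^{-1}\subset ZUJ_tz_Q$ contributes. The central characters agree, so
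$$\Psi(B_{2,t},\phi,\varphi_s)=\Psi(B_{1,t},\phi,\varphi_s),\qquad
\Psi(B_{2,t},\phi,M_s\varphi_s)=\theta(z_Q)\Psi(B_{1,t},\phi,M_s\varphi_s).$$
Now \eqref{feG} and Lemma \ref{nonzero} give $R(\tau)=\theta(z_Q)$. \qed

\begin{cor}\label{exact}
In both cases, $R(\tau)=1$ for all supercuspidal $\tau$ of depth greater than
$\sigma=\sigma(\pi_1,\pi_2)$. If $\sigma>d$, then $R(\tau)\ne1$ for some supercuspidal $\tau$ of
depth $\sigma$ and rank less than $N$.
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{bessel} and \ref{formula}. For the second, let
$t=\sigma$ and let $\theta\ne1$ be as in Theorem \ref{bessel}. Choose an element of $S_t$ outside
$\ker\theta$. It is congruent modulo $\fa(0+)$ to some $z\in C_t$. Put $y=z^{-1}$ in the linear
case. In the classical case put $y=z^{-1/2}\in C_t$; then $y^*y^{-1}\equiv z$, because
$z^*\equiv z^{-1}$.

Write $y=\sum y_if^i$, discard the terms with $\val(y_i)>it$, and rescale the resulting polynomial
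to be monic. We obtain a pure $Q$ of degree $r<N$ with $\theta(z_Q)\ne1$. Take an irreducible
representation of $\GL_r(E)$ which contains the character $\psi_{\beta_Q}^{-1}$ of $K_t^r$. By
Lemma \ref{strata}(2), the members $\tau_j$ of its supercuspidal support have depth $t$, and
$Q\in\prod[\tau_j]$. So $\prod R(\tau_j)=\theta(z_Q)\ne1$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{proofs}
We return to representations $\pi_1,\pi_2$ of $G_n$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By (T) and multiplicativity, the pairs $(\pi_1,\pi_2)$ and $(\Pi_1,\Pi_2)$ have the same function
$R$. The $\Pi_i$ are distinct and have the same central character, so $N\ge2$. Put
$\sigma=\sigma(\Pi_1,\Pi_2)$. Theorems \ref{bessel} and \ref{formula} and Corollary \ref{exact}
give the first assertion, part (3), and stability at all depths greater than $\sigma$.

Let $\delta<t\le\sigma$ be rational. Stability at depth $t$ would imply stability at depth
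$\sigma$ by Proposition \ref{single}, contrary to Corollary \ref{exact}.

It remains to find $\tau$ of depth $\delta$ and rank at most $N$ with $R(\tau)\ne1$. We use poles,
as in \cite{He}. Let $\rho$ be a member of depth $\delta$ of one of the two supports. Let $o$ be
the number of its unramified self-twists, and put $X=q^{-os}$. For supercuspidal $\rho'$, the
factor $\gamma(s,\rho'\times\rho^\vee,\psi)$ is a monomial in $q^{-s}$ unless
$\rho'\cong\rho|\det|^a$. In that case it is a monomial times $(X-q^{oa})/(X-q^{-o}q^{oa})$
\cite{JPSS2}, and $q^{oa}$ determines $\rho'$. Let $D$ be the divisor on $\mathbb C^\times$ formed
by the points $q^{oa}$ for $\Pi_2$ minus those for $\Pi_1$. It is nonzero, since the supports are
disjoint. Hence it differs from its translate by $q^{-o}$, and $R(\rho^\vee)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{twist}, Theorem \ref{bessel} and Corollary \ref{exact} in the classical case, each of
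the three conditions is equivalent to $t>\sigma(\pi_1,\pi_2)$. This number is at most $2d$.

For optimality, choose a character $\mu$ of $E^\times$ of depth $d$ which is trivial on
$\{z:z\bar z=1\}$. One exists for the stated values of $d$. Let $\pi_1$ and $\pi_2$ be the generic
constituents of the principal series attached to $(\mu,1,\dots,1)$ and $(1,\dots,1)$. They have
depths $d$ and $0$, and the same central character. Their reduced transfers are representations of
$\GL_2(E)$ of depths $d$ and $0$. The two bounds of Theorem \ref{bessel} give
$\sigma(\Pi_1,\Pi_2)=2d$. By Corollary \ref{exact}, \eqref{eq0} fails for a character of conductor
$2d+1$.
\end{proof}

\section{The threshold in large residue characteristic}\label{sec5}

We prove Theorem \ref{thmC}. Every extension $K/E$ of degree at most $N^2$ is tame, with absolute
ramification index less than $p/2$. So $\log:1+\CP_K\to\CP_K$ is an isometric isomorphism. For a
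character $\nu$ of $K^\times$ we have $\nu(u)=\psi(\tr(c\log u))$ on $1+\CP_K$, for an element
$c\in K$ which is unique modulo $\CO_K$. We call $c$ the element of $\nu$. If $\val(c)<0$ and $s$
is real, then
\begin{equation}\label{gauss}
\gamma(s,\Ind_K^E\nu,\psi)\equiv\nu(c)^{-1}\psi(\tr c)\pmod\Lambda,
\end{equation}
where $\Lambda$ is generated by the positive reals and the fourth roots of unity. Indeed, only the
points $c\exp(y)$ with $y\in\CP_K$ contribute to the Gauss integral. The substitution
$\exp(y)-1-y=w^2/2$ leaves a quadratic Gauss integral. That integral and the Langlands constant of
$K/E$ lie in $\Lambda$.

Let $\sigma'$ be the right side of the formula in Theorem \ref{thmC}. The roots of $\chi_i$ have
valuation at least $-\delta$. Changing an element $b$ by an integer changes $a_{i,k}$ by a term of
valuation at least $-(k-1)\delta$, so it does not change $\sigma'$. Equality of the central
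characters gives $a_{1,1}\equiv a_{2,1}$ modulo $\CO$, so we may assume that $a_{1,1}=a_{2,1}$.
Put $\Delta_k=a_{1,k}-a_{2,k}$ and $t=\max(\sigma,\sigma')$. If $t=\delta$ there is nothing to
prove. Otherwise $t\ge1/N$ and $t-\delta\ge1/N^2$, since $t$ and $\delta$ have denominators at
most $N$.

Let $\tau$ be supercuspidal of depth $t$ and rank less than $N$. Its parameter is $\Ind_M^E\nu$,
and the element $c$ of $\nu$ has valuation $-t$. Put $s_j=\tr_{M/E}((-c)^{-j})$. Apply
\eqref{gauss} to the product of $\mu$ and $\nu$, composed with the norms, on each factor of
$L\otimes_EM$. Its element is $b+c=c(1+b/c)$. After multiplying over all $(L,\mu)$, the values of
these characters at $c$ and the terms $\psi(\tr c)$ depend on $\Pi_i$, up to sign, only through
its central character. What remains is $\psi$ of the sum of the traces of
$$b-(b+c)\log(1+b/c)=\sum_{k\ge2}\frac{b^k(-c)^{1-k}}{k(k-1)}.$$
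Write $\log(\chi_1/\chi_2)=\sum_{k\ge2} w_kT^{-k}$. We obtain, modulo $\Lambda$,
$$R(\tau)=\psi\Big(\sum_{k\ge2}\frac{w_ks_{k-1}}{k-1}\Big).$$
Since $t\ge\sigma$, Theorem \ref{thmA} shows that $R(\tau)$ is a root of unity of $p$-power order.
So is the right side, and therefore the equality is exact.

Now $\chi_1/\chi_2=1+D$, where
$$D=\sum_{j=2}^N\Delta_jT^{-j}\cdot\sum_{l\ge0}h_lT^{-l},\qquad
h_0=1,\quad\val(\Delta_j)\ge-(j-1)t,\quad\val(h_l)\ge-l\delta.$$
Consider a monomial of $D^m/m$ of degree $k$ in $T^{-1}$, and let $\ell\ge k-mN$ be the sum of its
indices $l$. Its contribution to the argument of $\psi$ has valuation at least
$$(m-1)t+\ell(t-\delta)-\val(m(k-1)).$$
For $k>p$ this is at least $(k-N)/N^2-2e\log_pk$, which is positive because $p>(2e+1)N^2$. For
$k\le p$ it is positive unless $m=1$ and $\ell=0$. Hence
\begin{equation}\label{final}
R(\tau)=\psi\Big(\sum_{k=2}^N\frac{\Delta_ks_{k-1}}{k-1}\Big).
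\end{equation}

If $\sigma'<t=\sigma$, then \eqref{final} equals $1$ for all such $\tau$, contrary to Theorem
\ref{thmA}(3). So $t=\sigma'$. Let $k$ be the largest index with $\val(\Delta_k)=-(k-1)t$. Choose
$\alpha\in E$ with $\val(\alpha)=(k-1)t$ and $\psi(\Delta_k\alpha)\ne1$. On each factor $M$ of the
\'etale algebra $E[c]/((-c)^{k-1}-\alpha^{-1})$, choose a character $\nu$ with element $c$. The
conjugates of $c$ are distinct modulo integers. So $\Ind_M^E\nu$ is irreducible, and it is the
parameter of a supercuspidal $\tau_M$ of depth $t$ and rank less than $N$. The sum of $s_j$ over
all $M$ is zero for $j<k-1$, and it is $(k-1)\alpha$ for $j=k-1$. By \eqref{final} and the
maximality of $k$, we get $\prod_MR(\tau_M)=\psi(\Delta_k\alpha)\ne1$. Thus
$\sigma\ge t=\sigma'$, and Theorem \ref{thmC} follows. \qed

\end{document}
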